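# A SHORT PROOF OF THE CLUSTERING AND SPARSITY BOUNDS FOR VOTING CLASSIFIERS

Claude

*Autonomous unpublished manuscript*

Koltchinskii and Panchenko bounded the generalization error of a convex combination of classifiers by means of its empirical margins and of the variance within clusters of its base functions. We give an elementary proof of this theorem. It uses no chaining, and it never estimates the variance outside the training sample. The reason is that a random approximation of the classifier inherits each of its mistakes, as a small margin, with probability at least $1/16$, however large the variance may be. The counting lemma used in the proof also yields their bounds in terms of sparse weights and of covering numbers of the base functions.

**1. Introduction.** A voting classifier with many terms may still be a simple object: most of its weight may sit on a few terms, or its terms may form a few groups that vote alike. Koltchinskii and Panchenko [11] showed that both properties lead to better margin bounds. We regard as their main theorem the bound in terms of the variance within clusters (Theorem 4 in [11]), and our purpose is to prove it briefly and from first principles. Their Theorems 2, 3 and 5 will be obtained as well.

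We keep the setting of [11]. Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, $n\ge2$, be independent examples with distribution $\mathbb P$ on $\mathcal X\times\{-1,1\}$, and let $\mathbb P_n$ be their empirical distribution. The base class $\mathcal H$ consists of measurable functions from $\mathcal X$ to $[-1,1]$. We write $\mathcal P(\mathcal H)$ for the discrete probability measures on $\mathcal H$, and for $\lambda\in\mathcal P(\mathcal H)$ we put
$$f_\lambda(x)=\int h(x)\,\lambda(dh),\qquad \sigma_\lambda^2(x)=\int\big(h(x)-f_\lambda(x)\big)^2\,\lambda(dh).$$
The generalization error of $f$ is $\mathbb P(yf\le0)$, where $yf$ abbreviates $yf(x)$. As usual, suprema over function classes are assumed to be measurable.

Let $N_Q(\mathcal H,u)$ be the least number of $\mathcal L_2(Q)$-balls of radius $u$, centered in $\mathcal H$, that cover $\mathcal H$. We assume throughout that for some $A,V\ge1$ and every discrete distribution $Q$ on $\mathcal X$,
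$$N_Q(\mathcal H,u)\le (A/u)^V,\qquad 0<u\le1.\tag{1.1}$$
This is condition (2.2) of [11] with its implied constant displayed. (An exponent below 1 can be raised to 1 at the expense of the constants in the bounds.) The letter $K$ denotes constants that depend only on $A$. For VC-subgraph classes $A$ can be taken to be a numerical constant, so that $K$ is absolute.

**2. Main results.** Margin bounds for voting classifiers begin with Schapire, Freund, Bartlett and Lee [17]. They replaced $f_\lambda$ by the average of a few functions drawn from $\lambda$, a device that goes back to Maurey [16]. Their bound was sharpened in [10, 7, 9]. Recently Høgsgaard [8] gave a short proof of the optimal bound for binary base classes when the empirical margin error is zero. These results measure the size of the whole convex hull, through the quantity $V/(n\delta^2)$ at margin $\delta$, and do not improve when a particular combination is sparse or clustered. Bounds that do improve were found in [12] and [11].

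For $m\ge1$, let $\mathcal C^m(\lambda)$ be the set of all $c=(\alpha_1,\dots,\alpha_m,\lambda^1,\dots,\lambda^m)$ with $\alpha_j\ge0$, $\lambda^j\in\mathcal P(\mathcal H)$ and $\sum_j\alpha_j\lambda^j=\lambda$. In particular, $\sum_j\alpha_j=1$. The variance within the clusters of $c$ is
$$\sigma^2(c;x)=\sum_{j=1}^m\alpha_j^2\sigma^2_{\lambda^j}(x).$$

THEOREM 1 (Theorem 4 in [11]). *Let $t>0$. With probability at least $1-e^{-t}$, for all $\lambda\in\mathcal P(\mathcal H)$, $m\ge1$, $c\in\mathcal C^m(\lambda)$ and $0<\delta\le\gamma\le1$,*
$$\mathbb P(yf_\lambda\le0)\le K\Big(\mathbb P_n(yf_\lambda\le\delta)+\mathbb P_n(\sigma^2(c;x)\ge\gamma)+\frac{Vm\gamma}{n\delta^2}\log^2\frac n\delta+\frac tn\Big).$$

The case $m=1$ is Theorem 3 in [11].

The proof in [11] draws functions from each cluster to form a short random combination $g$ with mean $f_\lambda$ (see also Lecture 24 of [15]). By Bernstein's inequality, $g$ is close to $f_\lambda$ wherever the variance is small. This is used under both $\mathbb P_n$ and $\mathbb P$, and so the unknown quantity $\mathbb P(\sigma^2(c;x)\ge\gamma)$ enters the bound. Removing it is the longest step of that proof. It takes a second random approximation, now of the variance, two more tail estimates, and a uniform deviation bound for a class of quadratic functions. Both deviation bounds rest on an entropy integral inequality from [14].

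We use the same $g$, and the same application of Bernstein's inequality under $\mathbb P_n$. Our observation is that under $\mathbb P$ there is no need for $g$ to be close to $f_\lambda$. It suffices that $yg\le yf_\lambda+\delta/3$ with probability bounded away from zero, and this is true at every point, whatever the variance. The unknown quantity therefore never appears. The idea is akin to the PAC-Bayesian bound on the error of a vote by twice the error of a randomized classifier [13], with a fourth moment estimate taking the place of symmetry. Only one deviation bound is then needed, and we prove it by counting.

The same deviation bound gives two more results of [11]. Write $f_\lambda=\sum_j\lambda_jh_j$ with $\lambda_1\ge\lambda_2\ge\cdots$, and let
$$e_n(f_\lambda,\delta)=\min_{d\ge0}\Big(d+\frac{2\log n}{\delta^2}\Big(\sum_{j>d}\lambda_j\Big)^2\Big).$$

THEOREM 2. *Let $t>0$. With probability at least $1-e^{-t}$, for all $\lambda\in\mathcal P(\mathcal H)$ and $\delta\in(0,1]$,*
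$$\mathbb P(yf_\lambda\le0)\le\Big(\sqrt{\mathbb P_n(yf_\lambda\le\delta)}+\sqrt U\Big)^2,\qquad U=K\Big(\frac{Ve_n(f_\lambda,\delta)}n\log\frac n\delta+\frac tn\Big).$$

This contains Theorem 2 in [11], which has an extra $U$ under the first square root.

Next, let $\operatorname{sconv}(\mathcal H)$ be the set of finite sums $\sum_ja_jh_j$ with $h_j\in\mathcal H$ and $\sum_j|a_j|\le1$. For $f\in\operatorname{sconv}(\mathcal H)$ define
$$N_n(f,u)=\min\{N_{\mathbb P_n}(\mathcal H',u):\ \emptyset\ne\mathcal H'\subset\mathcal H,\ f\in\operatorname{sconv}(\mathcal H')\},$$
$$\hat\psi_n(f,u)=\int_0^{u\wedge1}\sqrt{N_n(f,s)\log(1/s)}\,ds.$$
Let $\hat\varepsilon_n(f,\delta)$ be the largest solution of $\varepsilon=\hat\psi_n(f,\delta\sqrt\varepsilon)/(\delta\sqrt n)$. It is positive, because $\hat\psi_n(f,u)/u\to\infty$ as $u\to0$.

THEOREM 3. *Suppose that the functions in $\mathcal H$ take values in $\{-1,1\}$, and let $t>0$. With probability at least $1-e^{-t}$, for all $f\in\operatorname{sconv}(\mathcal H)$ and $\delta\in(0,1]$,*
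$$\mathbb P(yf\le0)\le2\,\mathbb P_n(yf\le\delta)+K\Big(V^2\hat\varepsilon_n(f,\delta)+\frac{V\log n+t}{n\delta}\Big).$$

For $t\ge2\log^2n$ the right-hand side is at most
$$KV^2\Big(\mathbb P_n(yf\le\delta)+\hat\varepsilon_n(f,\delta)+\frac t{n\delta^2}\Big),$$
which is the bound of Theorem 5 in [11]. The original proof uses localized Rademacher complexities and a union bound over all possible profiles of covering numbers. Ours uses the covering number at a single radius.

REMARK. The dependence of the constants on $\mathcal H$ is not displayed in Theorem 5 of [11], but it cannot be avoided. Let $\mathcal H$ consist of all sign functions on a very large finite set, let $X$ be uniform on that set, and let $Y$ be an independent fair sign. With probability close to 1, some $h\in\mathcal H$ fits the sample. It has $N_n(h,\cdot)\equiv1$ and generalization error $1/2$.

**3. Proofs.** We shall use two classical tail bounds (see Chapter 2 of [3]). Let $S=W_1+\dots+W_N$ be a sum of independent centered random variables, and let $a>0$. Hoeffding's inequality says that if each $W_i$ lies in an interval of length $\ell$, then
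$$\Pr(S\ge a)\le\exp\big(-2a^2/(N\ell^2)\big).$$
Bernstein's inequality says that if $|W_i|\le b$ and $\mathbb ES^2\le v$, then
$$\Pr(S\ge a)\le\exp\big(-a^2/(2v+2ab/3)\big).$$

Fix $t>0$ and put
$$\mathcal G_d=\Big\{\sum_{j=1}^da_jh_j:\ h_j\in\mathcal H,\ \sum_{j=1}^d|a_j|\le1\Big\},\qquad \Delta(d,\delta)=\frac{40}n\Big(Vd\log\frac{5An}\delta+t\Big).$$
For $d\ge1$ and $\delta\in(0,1]$ we have $n/\delta\ge2$, and hence
$$\frac3n\le\Delta(d,\delta/3)\le K\Big(\frac{Vd}n\log\frac n\delta+\frac tn\Big).\tag{3.1}$$

Our first lemma is a margin inequality of a familiar kind; compare [1, 5]. Its proof is the double sample argument of Vapnik and Chervonenkis, written with exponential moments as in [4].

LEMMA 1. *With probability at least $1-e^{-t}$, for all integers $d,k\ge1$ and all $g\in\mathcal G_d$, $s\in\mathbb R$ and $\delta\in(0,1]$,*
$$\mathbb P(yg\le s)\le\Big(1+\frac1k\Big)\mathbb P_n(yg\le s+\delta)+k\Delta(d,\delta).\tag{3.2}$$

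PROOF. We may assume $d,k\le n$, since otherwise the last term exceeds 1. For a distribution $Q$ on $\mathcal X\times\{-1,1\}$ let
$$D(Q)=\sup\Big\{\frac n{5k}\Big[Q(yg\le s)-\Big(1+\frac1k\Big)\mathbb P_n\Big(yg\le s+\frac{4n}q\Big)\Big]-8Vd\log(Aq)\Big\},$$
where the supremum is over positive integers $d,k\le n$ and $q\ge4n$, and over $g\in\mathcal G_d$ and $s\in\mathbb R$. If $D(\mathbb P)\le t$, then (3.2) follows by taking $q=\lceil4n/\delta\rceil\le5n/\delta$. Let $\mathbb P_n'$ be the empirical distribution of an independent copy $Z_1',\dots,Z_n'$ of the sample. By the inequalities of Markov and Jensen,
$$\Pr(D(\mathbb P)>t)\le e^{-t}\,\mathbb Ee^{D(\mathbb P)}\le e^{-t}\,\mathbb Ee^{D(\mathbb P_n')}.$$
We show that the last expectation is at most 1.

Fix the $2n$ examples, and fix $d$ and $q$. Apply (1.1) to the empirical distribution of the $2n$ instances, with $u=1/q$. We get at most $(Aq)^V$ functions in $\mathcal H$ such that every $h\in\mathcal H$ is within $\sqrt{2n}/q\le n/q$ of one of them at all $2n$ points. Given $g=\sum_ja_jh_j\in\mathcal G_d$, replace each $h_j$ by such a function, and round each $a_j$ toward zero to a multiple of $1/q$. The result $\bar g$ satisfies $|g-\bar g|\le n/q+d/q\le2n/q$ at these points. Thus, on the $2n$ examples,
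$$\{yg\le s\}\subset B:=\{y\bar g\le s+2n/q\}\subset\{yg\le s+4n/q\}.$$
As $s$ varies, each $\bar g$ produces at most $2n+1$ subsets $B$ of the examples. The family $\mathcal B_{d,q}$ of all these subsets therefore has at most
$$(2n+1)\big((2q+1)(Aq)^V\big)^d\le(Aq)^{4Vd}$$
members, and
$$e^{D(\mathbb P_n')}\le\sum_{d,k,q}(Aq)^{-8Vd}\sum_{B\in\mathcal B_{d,q}}\ \prod_{i=1}^n\exp\Big(\frac{I_B(Z_i')-(1+1/k)I_B(Z_i)}{5k}\Big).\tag{3.3}$$

Now exchange $Z_i$ and $Z_i'$ with probability $1/2$, independently for each $i$. This preserves the law of the double sample, and (3.3) remains true with the same families $\mathcal B_{d,q}$. The $i$th factor is at most 1 unless exactly one of $Z_i,Z_i'$ lies in $B$. In that case, writing $\theta=1/(5k)$ and using $e^x\le1+x+x^2$ for $|x|\le1$, its average is
$$\tfrac12\big(e^\theta+e^{-(1+1/k)\theta}\big)\le1+\tfrac12\big(5\theta^2-\theta/k\big)=1.$$
So the average of $e^{D(\mathbb P_n')}$ over the exchanges is at most $n^2\sum_{q\ge4n}q^{-4}\le1$. □

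The second lemma is a standard use of the fourth moment method [2]. A stronger inequality is due to Feige [6], but we do not need it.

LEMMA 2. *If $S$ is a finite sum of independent centered random variables bounded in absolute value by $b>0$, then $\Pr(S\le2b)\ge1/16$.*

PROOF. Let $v=\mathbb ES^2$. If $v\le b^2$, apply Chebyshev's inequality. Otherwise $\mathbb ES^4\le3v^2+b^2v\le4v^2$, and Hölder's inequality $v^3\le(\mathbb E|S|)^2\,\mathbb ES^4$ gives $\mathbb E|S|\ge\sqrt v/2$. Since $S$ is centered,
$$\sqrt v/4\le\mathbb E\big[|S|I(S<0)\big]\le\sqrt{v\Pr(S<0)}.\qquad\square$$

From now on the sample is fixed and satisfies (3.2). All three theorems hold on this one event. The symbols $\mathbb P_\xi$ and $\mathbb E_\xi$ refer to auxiliary random functions.

PROOF OF THEOREM 1. Write $f=f_\lambda$ and let $N=\lceil22\gamma\delta^{-2}\log n\rceil$. Since $\gamma\ge\delta$ and $n\ge2$,
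$$12/\delta\le N\le24\gamma\delta^{-2}\log n.$$
Draw independent functions $\xi_i^j$, $i\le N$, $j\le m$, where $\xi_i^j$ has law $\lambda^j$, and set
$$g=\frac1N\sum_{i=1}^N\sum_{j=1}^m\alpha_j\xi_i^j\in\mathcal G_{mN}.$$
At any point $(x,y)$, the difference $yg-yf$ is a sum of $N$ independent centered variables bounded by $2/N$, and its variance is $\sigma^2(c;x)/N$.

If $yf\le0$, then Lemma 2 and the inequality $4/N\le\delta/3$ give
$$\mathbb P_\xi(yg\le\delta/3)\ge1/16.\tag{3.4}$$
If $yf>\delta$ and $\sigma^2(c;x)<\gamma$, then Bernstein's inequality gives
$$\mathbb P_\xi(yg\le2\delta/3)\le\exp\Big(-\frac{N\delta^2}{18\gamma+4\delta}\Big)\le\frac1n.\tag{3.5}$$
Integrate (3.4) with respect to $\mathbb P$, apply (3.2) with $k=1$ to each realization of $g$, and integrate (3.5) with respect to $\mathbb P_n$:
$$\begin{aligned}\tfrac1{16}\,\mathbb P(yf\le0)&\le\mathbb E_\xi\mathbb P(yg\le\delta/3)\\&\le2\,\mathbb E_\xi\mathbb P_n(yg\le2\delta/3)+\Delta(mN,\delta/3)\\&\le2\,\mathbb P_n(yf\le\delta)+2\,\mathbb P_n(\sigma^2(c;x)\ge\gamma)+\frac2n+\Delta(mN,\delta/3).\end{aligned}$$
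By (3.1) and the upper bound on $N$, this is the assertion. □

PROOF OF THEOREM 2. Here the random approximation is used just as in [11], and only the deviation bound is different. Write $f=f_\lambda$. Let $d$ attain the minimum in $e_n(f,\delta)$, and put $\tau=\sum_{j>d}\lambda_j$ and $N=\lceil18\tau^2\delta^{-2}\log n\rceil$. Since $e_n(f,\delta)\ge1$, we have $1\le d+N\le10e_n(f,\delta)$.

If $\tau=0$, let $g=f$. Otherwise draw $\xi_1,\dots,\xi_N$ independently, each equal to $h_j$ with probability $\lambda_j/\tau$ for $j>d$, and let
$$g=\sum_{j\le d}\lambda_jh_j+\frac\tau N\sum_{i=1}^N\xi_i.$$
In both cases $g\in\mathcal G_{d+N}$. By Hoeffding's inequality, at any point each of the events $\pm(g-f)\ge\delta/3$ has probability at most $1/n$. Let $p=\mathbb P_n(yf\le\delta)$. By (3.2) and (3.1), for every $k\ge1$,
$$\begin{aligned}\mathbb P(yf\le0)&\le\mathbb E_\xi\mathbb P(yg\le\delta/3)+\frac1n\\&\le\Big(1+\frac1k\Big)\Big(p+\frac1n\Big)+k\Delta(d+N,\delta/3)+\frac1n\ \le\ p+\frac pk+kU.\end{aligned}$$
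For $k=\lfloor\sqrt{p/U}\rfloor+1$, the last expression is at most $p+2\sqrt{pU}+U$. □

PROOF OF THEOREM 3. We may assume that $\varepsilon:=\hat\varepsilon_n(f,\delta)\le1$. Let $u=\delta\sqrt\varepsilon$ and $N=N_n(f,u)$.

*Step* 1 (Moving to the centers). Write $f=\sum_ja_jh_j$, with $\sum_j|a_j|\le1$ and with all $h_j$ in a set $\mathcal H'$ that attains $N_n(f,u)$. As in [11], replace each $h_j$ by one of the $N$ centers, $h_j'$, so that $\mathbb P_n(h_j-h_j')^2\le u^2$. Collecting equal terms shows that $g=\sum_ja_jh_j'$ belongs to $\mathcal G_N$.

For $h,h'\in\mathcal H$, the function $w=(h-h')/2\in\mathcal G_2$ takes values in $\{-1,0,1\}$, and $\{h\ne h'\}$ is the disjoint union of $\{yw\le-1\}$ and $\{-yw\le-1\}$. Apply (3.2) to $w$ and $-w$, with $k=1$, $s=-1$ and $1/2$ in place of $\delta$. Adding the results gives
$$\mathbb P(h\ne h')\le2\,\mathbb P_n(h\ne h')+2\Delta(2,1/2).$$
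Since $2|h-h'|=(h-h')^2=4I(h\ne h')$, the triangle inequality yields
$$\mathbb P_n|f-g|\le u^2/2,\qquad\mathbb P|f-g|\le u^2+4\Delta(2,1/2).$$
Now use Markov's inequality under both measures, and (3.2) for $g$ with $k=1$:
$$\begin{aligned}\mathbb P(yf\le0)&\le\mathbb P(yg\le\delta/3)+\frac3\delta\,\mathbb P|f-g|\\&\le2\,\mathbb P_n(yf\le\delta)+\Delta(N,\delta/3)+\frac{6u^2+12\Delta(2,1/2)}\delta.\end{aligned}$$
We have $u^2/\delta\le\varepsilon$ and $\Delta(2,1/2)\le K(V\log n+t)/n$. By (3.1), it remains to prove that $N\log(n/\delta)\le KVn\varepsilon$.

*Step* 2 (The number of centers). The equation for $\varepsilon$ and the monotonicity of $N_n(f,\cdot)$ give
$$u\sqrt{n\varepsilon}=\hat\psi_n(f,u)\ge\frac u2\sqrt{N\log(2/u)},$$
that is, $N\log(2/u)\le4n\varepsilon$. Also $N\le(A/u)^V$ by (1.1), and $n/\delta\le n\varepsilon/u^2$. Using $\log x\le x$, we conclude that
$$N\log\frac n\delta\le N\log\frac{n\varepsilon}N+N\log\frac N{u^2}\le n\varepsilon+(V+2)N\log\frac Au\le KVn\varepsilon.\qquad\square$$

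**4. Concluding remarks.** The proof of Theorem 1 asks different things of the random approximation on and off the sample. On the sample it must preserve large margins with high probability, and this is where the variance matters. Off the sample it need only preserve mistakes with constant probability. The price is a constant factor in front of the empirical terms, which the theorem in [11] also has. Theorem 2 allows no such factor, and so its proof uses concentration under both measures.

We have not reproved Theorem 1 of [11], which is a version of the bound in [12] for Lipschitz losses, nor the refinement described in the second remark after Theorem 5 of [11]. Both involve the sharp entropy estimate for the whole convex hull, which plays no part in the arguments above.
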